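\documentclass[reqno,12pt]{amsart}

\usepackage{amsmath, amsthm, amssymb, times}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\ssm}{\setminus}

\begin{document}

\title[Minimal cellular resolutions by double counting]{Minimal cellular resolutions of monomial ideals by double counting}
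\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 13D02, 13F55; Secondary 05E40, 05E45}
\keywords{Cellular resolution, monomial ideal, Artinian reduction, acyclic matching}

\begin{abstract}
Why does a monomial ideal with few generators have a minimal cellular resolution? Faridi, Farrokhi, Ghorbani and Yazdan Pour proved that such a resolution exists for ideals with at most four generators and for their Artinian reductions, and the bound was later raised to five. The known proofs examine directed paths in specially chosen Morse matchings. We replace that analysis by one double count, which handles up to five generators at once and treats an ideal and its Artinian reductions alike. The case of equality in the count gives the same conclusion for six generators in characteristic two.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns free resolutions that can be read off from a cell complex. Let $M$ be a monomial ideal with $q$ generators in the polynomial ring $S=\KK[x_1,\ldots,x_n]$, where $\KK$ is a field. Taylor~\cite{T} constructed a free resolution of $M$ from the simplex with $q$ vertices, and other cell complexes can be used in the same way~\cite{BS,BW}. Taylor's resolution is seldom minimal, and Velasco~\cite{V} found ideals whose minimal resolution comes from no CW-complex at all.

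The usual tool for shrinking the simplex is Forman's discrete Morse theory~\cite{For}, in the language of matchings due to Chari~\cite{Char}, which Batzies and Welker~\cite{BW} adapted to resolutions. With it, Faridi, Farrokhi, Ghorbani and Yazdan Pour~\cite{FFGY} proved the following statement for ideals with at most four generators. The extension to five is due to Chau~\cite{Chau} and, independently, to \`Alvarez Montaner, Aparicio Garc\'ia and Mafi~\cite{AAM}. Our purpose is to give a simpler proof.

\begin{maintheorem}[Theorem~\ref{t:main}]
Suppose that the ideal $J\subseteq S$ is generated by at most five monomials. Choose positive integers $e_1,\ldots,e_n$ and form the Artinian reduction
\[I=J+(x_1^{e_1},\ldots,x_n^{e_n}).\]
Then each of $I$ and $J$ has a minimal free resolution supported on a CW-complex.
\end{maintheorem}

The proof in~\cite{FFGY} reduces the problem to a list of $29$ simplicial complexes and draws a matching for each. Chau uses the theory of Barile--Macchia matchings and shows, by cases, that the generators can be suitably ordered in each multidegree. The proof in~\cite{AAM} examines the pairs of faces that can survive a pruning algorithm, and passes from $J$ to $I$ by a separate theorem. In all three, minimality is established by ruling out certain directed paths between critical faces.

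We need no list of complexes, no choice of order on the generators, and no description of the Morse differential. We take the simplex apart from the bottom. Each step removes either two faces that cancel, or one face that accounts for one unit of the total Betti number, so the resulting resolution is minimal by construction. The only point to check is that a step is always available. If none were, a double count would give integers $d\geq1$ and $k$, with $d$ at most the number of generators of $J$, such that
\[2d\leq (k+1)(d-k).\]
This is impossible for $d\leq5$. Apart from elementary homological algebra, we quote only Taylor's resolution and the existence theorem of Batzies and Welker, on which the earlier proofs also rest.

Several ingredients have precedents. That faces with the same label involve the same pure powers is observed in \cite[Proposition~4.3]{FFGY} and \cite[Lemma~3.3]{Chau}; we reprove it below. Building a matching by removing either a free pair or a critical cell is a standard procedure in computational topology~\cite{BL,HMMN}. Bounding the rank of a boundary map by the number of faces through one vertex is a familiar cone argument; compare~\cite{K}. Finally, Lemma~\ref{l:count} is close in spirit to the theorem of Bagchi and Datta~\cite{BD} that $\mathbb{Z}_2$-acyclic complexes on at most seven vertices are collapsible.

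Section~\ref{s:prelim} fixes notation for cellular resolutions, and Section~\ref{s:morse} states the theorem of Batzies and Welker. The whole proof is in Section~\ref{s:main}. Section~\ref{s:six}, which the Main Theorem does not use, shows what the count gives for six generators.

\section{Preliminaries}\label{s:prelim}

Throughout, $M$ is a monomial ideal of $S$ with minimal monomial generators $m_1,\ldots,m_q$, and $[q]=\{1,\ldots,q\}$. A {\bf pure power} is a monomial $x_i^e$ with $e\geq1$. A general reference for this section is~\cite{P}.

\subsection{Minimal and cellular resolutions}
Regard $\KK$ as $S/(x_1,\ldots,x_n)$. A multigraded free resolution $\mathbb{F}$ of $M$ is {\bf minimal} if $\mathbb{F}\otimes_S\KK$ has zero differential. For every $\mathbb{F}$, the homology of $\mathbb{F}\otimes_S\KK$ has total dimension
\[\beta(M)=\sum_i\dim_\KK\Tor_i^S(M,\KK).\]
Hence $\mathbb{F}$ is minimal as soon as the ranks of its free modules add up to $\beta(M)$.

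Let $X$ be a CW-complex in which every cell $\sigma$ carries a monomial $\m_\sigma$, divisible by the monomials of the cells in its boundary. Form the free $S$-module on the cells, with differential
\[\sigma\longmapsto\sum_{\tau}[\sigma:\tau]\,\frac{\m_\sigma}{\m_\tau}\,\tau,\]
where $[\sigma:\tau]$ is the coefficient of $\tau$ in the cellular boundary of $\sigma$. If this complex is a free resolution of $M$, the resolution is said to be {\bf supported on} $X$.

\subsection{The Taylor complex}
By a {\bf face} we mean a nonempty subset $T$ of $[q]$. Its {\bf label} is $\m_T=\lcm(m_j\colon j\in T)$. The labeled faces form a simplex, the {\bf Taylor complex} $\TT(M)$, which supports a free resolution of $M$ by~\cite{T}. Tensoring this resolution with $\KK$ gives a complex $C$ of vector spaces, with the faces as a basis and with differential
\begin{equation}\label{eq:boundary}
\partial T=\sum_{\substack{T'\subset T,\ |T'|=|T|-1\\ \m_{T'}=\m_T}}\pm\, T'.
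\end{equation}
Thus $\partial$ preserves labels, and the homology of $C$ has total dimension $\beta(M)$.

\section{Acyclic matchings and Morse resolutions}\label{s:morse}

For a family $\F$ of faces, let $G_\F$ be the directed graph on $\F$ with an edge $U\to T$ whenever $T\subset U$ and $|U|=|T|+1$. A {\bf matching} on $\F$ is a set $\A$ of pairwise disjoint edges of $G_\F$. It is {\bf homogeneous} if the two ends of each of its edges have the same label. It is {\bf acyclic} if the graph $G_\F^\A$, obtained from $G_\F$ by reversing the edges of $\A$, has no directed cycle. The members of $\F$ lying on no edge of $\A$ are called {\bf critical}.

\begin{theorem}[{Batzies--Welker \cite[Proposition~1.2 and Theorem~1.3]{BW}}]\label{t:BW}
Given a homogeneous acyclic matching on $\TT(M)$, there is a multigraded free resolution of $M$ supported on a CW-complex with exactly one cell for each critical face. Each cell has the dimension and the label of the corresponding face.
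\end{theorem}

Our task is therefore to find a homogeneous acyclic matching on $\TT(M)$ with exactly $\beta(M)$ critical faces.

\section{Ideals with $\leq5$ generators and their Artinian reductions}\label{s:main}

The induction runs over the following families of faces.

\begin{setup}[{\bf Filters}]\label{n:setup}
A family $\F$ of faces is a {\bf filter} if every face containing a member of $\F$ belongs to $\F$. The faces outside a filter $\F$ span a subcomplex of $C$.
\begin{itemize}
\item $C(\F)$ denotes the quotient of $C$ by this subcomplex. It has basis $\F$, and its differential, again written $\partial$, is given by \eqref{eq:boundary} with the terms $T'\notin\F$ left out.
\item $h(\F)$ denotes the total dimension of the homology of $C(\F)$. In particular, $h(\TT(M))=\beta(M)$.
\end{itemize}
\end{setup}

\begin{lemma}[{\bf The double count}]\label{l:count}
Assume that at most five of $m_1,\ldots,m_q$ are not pure powers. Then every nonempty filter $\F$ has a member $T$, minimal under inclusion, for which one of the following holds:
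\begin{itemize}
\item[\rm (i)] $T$ is the only proper subset in $\F$ of some face $U$ with $|U|=|T|+1$ and $\m_U=\m_T$;
\item[\rm (ii)] $T$ is not a boundary in $C(\F)$.
\end{itemize}
\end{lemma}

\begin{proof}
Among the labels occurring in $\F$, let $\bu$ be minimal under divisibility. Let $\F_\bu$ consist of the members of $\F$ with label $\bu$, let $s$ be their least size, and put
\begin{align*}
\X&=\{T\in\F_\bu\colon |T|=s\},\\
\Y&=\{U\in\F_\bu\colon |U|=s+1\text{ and $U$ contains a member of }\X\}.
\end{align*}
By the choice of $\bu$, a member of $\F$ contained in a member of $\F_\bu$ is itself in $\F_\bu$. So the members of $\X$ are minimal in $\F$, and for $U\in\Y$, all proper subsets of $U$ in $\F$ belong to $\X$.

Now set
\[D=\{j\in[q]\colon m_j\text{ divides $\bu$ and is not a pure power}\},\qquad d=|D|\leq5.\]
All members of $\F_\bu$ agree outside $D$. Indeed, if $m_j\nmid\bu$, then none of them contains $j$. If $m_j$ is a pure power dividing $\bu=\m_T$, then $m_j$ divides $m_l$ for some $l\in T$, and $l=j$ because the generators are minimal; so all of them contain $j$. Hence there is an integer $k$ such that
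\[|T\cap D|=k\quad\text{for all }T\in\X,\qquad |U\cap D|=k+1\quad\text{for all }U\in\Y.\]
Since $\F$ is a filter, $\F_\bu$ is closed under adding elements of $D$. Thus each member of $\X$ lies in exactly $d-k$ members of $\Y$.

Suppose that (i) and (ii) both fail for every $T\in\X$. As (i) fails, each member of $\Y$ contains at least two members of $\X$. Counting these inclusions gives
\begin{equation}\label{eq:few}
2|\Y|\leq(d-k)|\X|.
\end{equation}

As (ii) fails, the vector space $\KK\X$ with basis $\X$ is spanned by the elements $\partial U$ with $U\in\F_\bu$ and $|U|=s+1$. For any fixed $j\in D$, the faces $U$ containing $j$ already suffice. For if $j\notin U$, then
\[\partial(U\cup\{j\})=\pm U+(\text{a combination of members of $\F_\bu$ containing $j$}),\]
and we may apply $\partial$ and solve for $\partial U$. Since $\partial U=0$ unless $U\in\Y$, at least $\dim\KK\X=|\X|$ members of $\Y$ contain $j$. Summing over $j\in D$ gives
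\begin{equation}\label{eq:many}
d|\X|\leq(k+1)|\Y|.
\end{equation}
Also $\Y\neq\varnothing$ because $\KK\X\neq0$, and so $d\geq k+1\geq1$. Now \eqref{eq:few} and \eqref{eq:many} yield
\begin{equation}\label{eq:final}
2d\ \leq\ 2(k+1)\frac{|\Y|}{|\X|}\ \leq\ (k+1)(d-k)\ \leq\ \frac{(d+1)^2}{4}.
\end{equation}
It follows that $(d-3)^2\geq8$, which is false for $1\leq d\leq5$.
\end{proof}

\begin{proposition}\label{p:matching}
Under the hypothesis of Lemma~\ref{l:count}, every filter $\F$ has a homogeneous acyclic matching with exactly $h(\F)$ critical faces.
\end{proposition}

\begin{proof}
We use induction on $|\F|$, the empty filter being trivial. Apply Lemma~\ref{l:count}, and let $\E=\{T,U\}$ in case (i) and $\E=\{T\}$ in case (ii). Any member of $\F$ contained in a member of $\E$ lies in $\E$. Therefore $\F'=\F\ssm\E$ is a filter, and there is an exact sequence of complexes
\[0\longrightarrow\KK\E\longrightarrow C(\F)\longrightarrow C(\F')\longrightarrow0.\]
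Let $\A'$ be a homogeneous acyclic matching on $\F'$ with $h(\F')$ critical faces.
\begin{itemize}
\item In case (i) we have $\partial U=\pm T$. So $\KK\E$ is exact and $h(\F)=h(\F')$. Take $\A=\A'\cup\{U\to T\}$.
\item In case (ii) the one-dimensional homology of $\KK\E$ injects into that of $C(\F)$. So $h(\F)=h(\F')+1$ by the long exact sequence. Take $\A=\A'$.
\end{itemize}
Either way, $\A$ is a homogeneous matching on $\F$ with $h(\F)$ critical faces. No edge of $G_\F^\A$ leads from $\E$ to $\F'$, so a directed cycle would lie inside $\F'$ or inside $\E$. Neither is possible, since $\A'$ is acyclic and $\E$ carries at most one edge.
\end{proof}

\begin{example}\label{ex:square}
Take $M=(x_1x_2,\,x_2x_3,\,x_3x_4,\,x_1x_4)$, and write $13$ for the face $\{1,3\}$, and so on. None of the faces $1,2,3,4,12,23,34,14$ shares its label with another face, so they are removed one at a time by (ii). There remains the filter
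\[\{13,\ 24,\ 123,\ 124,\ 134,\ 234,\ 1234\},\]
in which every label is $x_1x_2x_3x_4$. By (i) we match $123\to13$ and then $124\to24$. Now the boundaries are the multiples of $\partial(1234)=234-134$, so $134$ is removed by (ii). Finally we match $1234\to234$. The minimal resolution of $M$ is thus supported on a CW-complex with four vertices, four edges and one $2$-cell.
\end{example}

\begin{theorem}[{\bf Main Theorem}]\label{t:main}
Let $\KK$ be any field, and let $M$ be a monomial ideal of $S$ with at most five minimal generators that are not pure powers. Then $M$ has a minimal free resolution supported on a CW-complex. In particular, this holds for $J$ and for $I=J+(x_1^{e_1},\ldots,x_n^{e_n})$ whenever $J$ is generated by at most five monomials and $e_1,\ldots,e_n\geq1$.
\end{theorem}

\begin{proof}
Proposition~\ref{p:matching}, applied to $\F=\TT(M)$, gives a homogeneous acyclic matching with $\beta(M)$ critical faces. By Theorem~\ref{t:BW}, some CW-complex supports a multigraded free resolution of $M$ of total rank $\beta(M)$, and such a resolution is minimal. For the last assertion, each minimal monomial generator of $I$ or of $J$ is either a pure power or one of the given generators of $J$.
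\end{proof}

\begin{remark}\label{r:dominant}
We used only one property of a pure power $m_j$, namely that $m_j\mid\m_T$ forces $j\in T$. The same is true if $m_j$ is {\bf dominant} in the sense of Alesandroni~\cite{A}, that is, if some variable has a larger exponent in $m_j$ than in every other minimal generator. The proof therefore applies to every monomial ideal with at most five nondominant minimal generators.
\end{remark}

\section{Ideals with $6$ generators and their Artinian reductions}\label{s:six}

When $d=6$, the inequalities \eqref{eq:few} and \eqref{eq:many} can hold together only as equalities. In characteristic two this is still a contradiction.

\begin{theorem}\label{t:six}
If $\KK$ has characteristic two, then Theorem~\ref{t:main} holds with six in place of five.
\end{theorem}

\begin{proof}
The bound five was used only in the last line of the proof of Lemma~\ref{l:count}, so it is enough to exclude $d=6$ there. In that case \eqref{eq:final} forces the integer $(k+1)(d-k)$ to equal $12=2d$, so equality holds in \eqref{eq:few}. Thus each $U\in\Y$ contains exactly two members of $\X$, and the coefficients of $\partial U$ add up to $\pm1\pm1=0$ in $\KK$. Such elements cannot span $\KK\X$.
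\end{proof}

\begin{remark}\label{r:sharp}
As noted in~\cite{Chau}, the dependence of Betti numbers on the field is an obstacle to using matchings for six generators. The standard example shows that this happens in every characteristic other than two. Let $\Delta$ be the triangulation of the real projective plane with vertex set $[6]$. Take a variable $x_F$ for each triangle $F$ of $\Delta$, and put
\[M=(m_1,\ldots,m_6),\qquad m_j=\prod_{F\not\ni j}x_F,\qquad \bu=\prod_F x_F.\]
Then $\m_T=\bu$ exactly when $T\notin\Delta$. Up to a shift, the part of $C$ with label $\bu$ therefore computes $\widetilde{H}_*(\Delta;\KK)$, which is nonzero precisely in characteristic two. Matchings do not depend on $\KK$, so by Theorem~\ref{t:BW} every homogeneous acyclic matching on $\TT(M)$ has a critical face labeled $\bu$. In any other characteristic, the resulting resolution is not minimal. This argument says nothing about CW-complexes obtained by other means.
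\end{remark}

\end{document}
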